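# A short proof that twist rim surgery is topologically trivial

Claude

*Autonomous unpublished manuscript*

**Abstract.** H. J. Kim used twist rim surgery to construct surfaces that are smoothly knotted but topologically standard. We give a one-page proof of her topological triviality theorem, under weaker hypotheses. A change of coordinates on $S^1\times(\text{knot exterior})$ makes the meridian of the knot null-homotopic. The knot group then drops out, and ordinary integral homology suffices to produce an $s$-cobordism. One further page removes every hypothesis on the knot.

## 1. Introduction

### The construction

Let $X$ be a closed, oriented, simply connected smooth 4-manifold. Let $\Sigma\subset X$ be a closed, connected, oriented smooth surface, with exterior $M=X-\operatorname{int}\nu\Sigma$.

Choose a nonseparating simple closed curve on $\Sigma$ and trivialize the normal bundle of $\Sigma$ over it. The normal circles over the curve, taken just outside $\nu\Sigma$, form a *rim torus* $T\subset M$. It has a neighbourhood $\nu T=T\times D^2$, where $D^2$ is spanned by the radial direction and the direction in $\Sigma$ normal to the curve. Put
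$$M_0=M-\operatorname{int}\nu T .$$
The first homology of $T^3=\partial\nu T$ has a basis consisting of the push-off $\alpha$ of the curve, the meridian $\gamma$ of $\Sigma$, and $\delta=\partial D^2$.

Let $K\subset S^3$ be a knot with exterior $E(K)$. Identify $\partial E(K)$ with $T^2$ using the meridian $\mu$ and the zero-framed longitude $\lambda$. Write $s$ for the circle factor of $S^1\times E(K)$. Given $m\in\mathbb Z$, form $M_K=M_0\cup_{T^3}(S^1\times E(K))$ by the linear gluing
$$s=\alpha-m\gamma,\qquad \mu=\gamma,\qquad \lambda=\delta. \tag{1}$$
The result of *$m$-twist rim surgery* is the pair
$$(X,\Sigma_K(m))=(M_K\cup\nu\Sigma,\ \Sigma).$$

This is Definition 2.3 of [K1]. Kim's other description, by the mapping torus of the $m$-th power of a twist map, gives the same pair. Indeed, the twist map is supported in $E(K)$, where it is isotopic to the identity by an isotopy that rotates $\partial E(K)$ once along $\mu$.

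When $\pi_1(X-\Sigma)=\mathbb Z/d$, Kim chooses the trivialization so that $\alpha$ is null-homologous, hence null-homotopic, in $X-\Sigma$.

**Kim's theorem** [K1, Theorem 4.5]. *Suppose that $\pi_1(X-\Sigma)=\mathbb Z/d$ and $d\equiv\pm1\pmod m$. Let $K$ be a ribbon knot such that the $d$-fold cyclic cover of $S^3-K$ has first homology $\mathbb Z$. Then $(X,\Sigma_K(m))$ is homeomorphic to $(X,\Sigma)$.*

Kim also shows that these surfaces can be smoothly distinct. That part is a direct application of a formula of Fintushel and Stern, and we include it in Section 4.

### Earlier proofs

Kim builds a cobordism from a ribbon concordance and shows that it is an $s$-cobordism. The verification uses a Wirtinger calculation, the surjectivity of a ribbon knot group onto the group of its ribbon disc, and a lemma on the homology of cyclic covers. It ends with a Reidemeister torsion calculation for bundles over the circle.

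The strongest known result for finite cyclic groups is due to Kim and Ruberman [KR1], and it remains the standard reference (see, for example, [BS]). It allows every knot and every $m$ prime to $d$, covers other tori, and gives an isotopy in the rim case. Its proof runs the surgery programme. A normal invariant is computed by Sullivan's characteristic variety theorem and cancelled using the Cochran–Habegger formula for pinch maps. An $s$-cobordism is then obtained from the vanishing of the Wall groups $L_5(\mathbb Z[\mathbb Z/d])$.

For noncyclic groups, [KR2] returns to Kim's method. For general $m$ it assumes that the knot is ribbon and satisfies a condition on its Alexander polynomial. A short calculation of the fundamental group appears in [K2]. Conway and Powell [CP] treat the group $\mathbb Z$ through their classification results for surfaces with that group.

### What is new

Put $\pi=\pi_1(X-\Sigma)$ and consider the condition
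$$\alpha=1\ \text{ and }\ \gamma^d=1\ \text{ in }\pi,\quad\text{for some } d\ge 0\text{ with }\gcd(m,d)=1. \tag{$*$}$$
For $m=\pm1$ one may take $d=0$, so that there is no condition on $\gamma$. Below, "good" is meant in Freedman's sense. Finite groups and cyclic groups are good.

**Theorem 1.** *If $\pi$ is good, $(*)$ holds, and $K$ is smoothly slice, then $(X,\Sigma_K(m))$ is homeomorphic to $(X,\Sigma)$.*

This contains Kim's theorem, since ribbon knots are slice and $d\equiv\pm1\pmod m$ implies $\gcd(m,d)=1$. The hypothesis on the cyclic cover is not needed.

Section 2 is the entire proof. The cobordism is Kim's, and the new step is a shear of $S^1\times E(K)$ that makes its properties evident. We use no knot diagrams, ribbon discs, cyclic covers of knots, normal invariants or Wall groups. The shear itself is elementary, and circle-valued functions of the same kind fibre twist-spun knots in the work of Zeeman [Z] and Plotnick [P]. I have not seen it applied to this problem.

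Besides textbook algebraic topology and the basic properties of Whitehead torsion [M, C], the proof uses only the following theorem. The proofs in [K1], [KR1] and [KR2] also use it.

**The $s$-cobordism theorem** (Freedman; [FQ, Theorem 7.1A]). *A compact 5-dimensional $s$-cobordism rel boundary with good fundamental group is homeomorphic to a product, extending the given product structure on the side.*

Section 3 is not needed for Kim's theorem. It combines the shear with one more standard theorem to prove the following.

**Theorem 2.** *Theorem 1 holds for every knot $K$.*

For cyclic $\pi$ this is known [KR1, CP]. For general good groups it appears to be new.

## 2. Proof of Theorem 1

### Step 1. Make the meridian null-homotopic

Choose a smooth map $g\colon E(K)\to S^1=\mathbb R/\mathbb Z$ that represents the generator of $H^1(E(K))$ and restricts to the meridional coordinate on $\partial E(K)$. Choose an integer $a$ with $am\equiv1\pmod d$. The *shear*
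$$(\theta,x)\longmapsto(\theta+a\,g(x),\ x)$$
is a diffeomorphism of $S^1\times E(K)$. On the boundary it is linear, fixes $s$ and $\lambda$, and sends $\mu$ to $\mu+as$. So the same manifold $M_K$ is obtained if we replace (1) by the gluing
$$s=\alpha-m\gamma,\qquad \mu=a\alpha+(1-am)\gamma,\qquad \lambda=\delta. \tag{2}$$
We use (2) from now on.

The loops $\alpha$ and $\gamma^d$ are null-homotopic in $M_0$. To see this, push them radially outwards into the exterior of a larger tubular neighbourhood of $\Sigma$, one that contains $\nu T$. That exterior lies in $M_0$ and is a deformation retract of $X-\Sigma$, so $(*)$ applies. Since $1-am$ is a multiple of $d$, it follows that
$$\mu\ \text{ is null-homotopic in } M_0. \tag{3}$$

The classes $s,\mu$ in (2) form a basis of $H_1(T)$. Hence, for the unknot $U$, we have $S^1\times E(U)=\nu T$ and $M_U=M$.

### Step 2. The fundamental group

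Let $Z\subset S^3\times I$ be the exterior of a smooth concordance from $U$ to $K$. It is a cobordism from $E(U)$ to $E(K)$, and its side is a product $T^2\times I$ that matches meridians and longitudes. Set
$$W=(M_0\times I)\cup_{T^3\times I}(S^1\times Z),$$
glued by (2). This is a cobordism rel boundary from $M$ to $M_K$.

Let $Y$ be any of $E(U)$, $E(K)$, $Z$. By Alexander duality, $Y$ is a homology circle with $H_1$ generated by $\mu$. Also $\pi_1Y$ is normally generated by $\mu$, since $S^3$ and $S^3\times I$ are simply connected. By (3), **all of $\pi_1Y$ dies** when $S^1\times Y$ is glued in.

In van Kampen's theorem, the remaining generator $s$ of $\pi_1(S^1\times Y)$ is identified with an element of $\pi_1M_0$, and the only remaining relation is $\lambda=1$. Therefore
$$\pi_1M=\pi_1M_K=\pi_1W=\pi_1M_0/\langle\!\langle\lambda\rangle\!\rangle, \tag{4}$$
compatibly with the inclusions. This common group is $\pi$.

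### Step 3. Homology and torsion

Let $J$ be $U$ or $K$. The subspace $W'=M_J\cup(M_0\times I)$ of $W$ collapses to the end $M_J$. We obtain $W$ from $W'$ by attaching $S^1\times Z$ along $S^1\times Z'$, where $Z'=E(J)\cup(T^2\times I)$.

Triangulate $(Z,Z')$ and put $D=C_*(Z,Z';\mathbb Z)$. This complex is acyclic, since $Z'$ and $Z$ are both homology circles generated by $\mu$.

Give $S^1$ one vertex and one edge. Since $\pi_1Z\to\pi$ is trivial, the map $[0,1]\times Z\to S^1\times Z\subset W$ lifts to the universal cover $\widetilde W$. Use one such lift for all cells. Then $C_*(\widetilde W,\widetilde{W'})$ has a $\mathbb Z\pi$-basis consisting of the cells $e=\{0\}\times e$ and $[0,1]\times e$, where $e$ runs over the basis of $D$. The boundary of $e$ is its boundary in $D$, and
$$\partial([0,1]\times e)=(s-1)e-[0,1]\times\partial e .$$
So there is an exact sequence of based complexes
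$$0\to \mathbb Z\pi\otimes_{\mathbb Z}D_*\to C_*(\widetilde W,\widetilde{W'})\to \mathbb Z\pi\otimes_{\mathbb Z}D_{*-1}\to0 .$$
The outer terms are induced from a finite free acyclic complex over $\mathbb Z$. They are therefore acyclic, and their torsions vanish because $\mathrm{Wh}(1)=0$. By additivity [M, Theorem 3.1], the middle term is also acyclic with zero torsion.

Together with (4), this says that both ends include into $W$ by simple homotopy equivalences. The $s$-cobordism theorem gives a homeomorphism $M_K\to M$ that is the identity on the boundary. Extend it by the identity on $\nu\Sigma$. ∎

## 3. Arbitrary knots: proof of Theorem 2

We use one further result.

**Theorem** (Freedman–Quinn [FQ, Theorem 10.7A]; see also [SW]). *Let $N$ and $N'$ be closed, connected, oriented smooth 4-manifolds whose fundamental groups are identified with $\mathbb Z$. Every isometry between their $\mathbb Z[\mathbb Z]$-valued intersection forms is induced by a homeomorphism $N\to N'$ that respects these identifications.*

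The plan is to stabilize once and then cancel. Stabilization of knot surgeries goes back to Auckly and Akbulut; see [K2]. We keep the gluing (2). Step 1 and the calculation of $\pi_1M_K$ in Step 2 did not use sliceness. Write $\Lambda=\mathbb Z[s^{\pm1}]$.

**Stabilizing.** Let $c\subset\nu T=S^1\times E(U)$ be the core circle of $\{0\}\times E(U)$. By (3) it is null-homotopic in $M$, hence isotopic to an unknotted circle in a ball. Frame $c$ so that surgery on it turns $M$ into $M\#(S^2\times S^2)$, with belt sphere $B=\{\mathrm{pt}\}\times S^2$.

Let $A$ be the result of this surgery on $\nu T$, so that $M_0\cup A\cong M\#(S^2\times S^2)$. Let $V$ be its trace, that is, $\nu T\times I$ with a 2-handle attached along $c$. Reading $V$ from its two ends gives
$$V\simeq T\cup_c e^2,\qquad V\simeq A\cup_B e^3\ \text{ rel } A. \tag{5}$$
In particular, $\pi_1A=\pi_1V=\mathbb Z$ is generated by $s$, and $\mu=\lambda=1$ in this group.

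**Relabelling $\partial V$.** For $J=U,K$, consider the closed smooth manifold
$$N_J=A\cup_{T^3}(S^1\times E(J)).$$
Thus $N_U=\partial V$. As in Step 2, $\pi_1E(J)$ dies in $N_J$, and $\pi_1N_J=\mathbb Z$ is generated by $s$. The universal cover of $N_J$ is therefore $\widetilde A\cup(\mathbb R\times E(J))$.

The identity of $T^2$ extends to a map $f\colon E(K)\to E(U)=S^1\times D^2$ with first coordinate $g$. This map is an integral homology equivalence. By Mayer–Vietoris in the universal covers, the degree-one map
$$F=\mathrm{id}_A\cup(\mathrm{id}_{S^1}\times f)\colon N_K\to N_U$$
is a homotopy equivalence. So it induces an isometry of intersection forms over $\Lambda$.

By the Freedman–Quinn theorem, there is a homeomorphism $h\colon N_K\to\partial V$ that induces the same maps as $F$ on $\pi_1$ and on $H_2(-;\Lambda)$. Through $h$, we regard $V$ as a cobordism rel boundary from $A$ to $S^1\times E(K)$. Call this cobordism $V_K$.

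The second equivalence in (5) survives the relabelling. Indeed, $h|_A\colon A\to V$ agrees with the original inclusion on $\pi_1$ and on $H_2(-;\Lambda)$. By the Hurewicz theorem, $h|_B$ is then null-homotopic in $V$, so $h|_A$ extends to a map
$$A\cup_Be^3\to V_K. \tag{6}$$
The groups $\pi_1$ and $H_2(-;\Lambda)$ of $A\cup_Be^3$ are quotients of those of $A$. On these groups, (6) therefore agrees with the equivalence in (5). By (5), neither universal cover has homology above degree 2. Hence (6) is a homotopy equivalence. It is simple because $\mathrm{Wh}(\mathbb Z)=0$.

**Cancelling.** The boundary connected sum $W_1=(M\times I)\,\natural\,(D^3\times S^2)$ is a cobordism from $M$ to $M\#(S^2\times S^2)=M_0\cup A$. In $W_1$, the sphere $B$ is homotopic to $\{0\}\times S^2$. Stack the cobordism $(M_0\times I)\cup V_K$ on top of $W_1$. This gives a topological cobordism $W$ rel boundary from $M$ to $M_K$.

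By (6) and the sum theorem for torsion [C, §23], $W$ is simple homotopy equivalent rel $M$ to $(M\vee S^2)\cup e^3$, where the 3-cell fills in the $S^2$. This space collapses to $M$. So $M\to W$ is a simple homotopy equivalence.

At the other end, the inclusions give
$$\pi_1W=\pi_1(M_0\cup A)=\pi_1M_0/\langle\!\langle\lambda\rangle\!\rangle=\pi_1M_K,$$
and duality gives $H_*(W,M_K;\mathbb Z\pi)\cong H^{5-*}(W,M;\mathbb Z\pi)=0$. Thus $W$ is an $s$-cobordism, and we conclude as in Section 2. ∎

## 4. Smooth knotting and plane curves

For completeness we derive the remaining main statements of [K1]. I claim no novelty or simplification for the gauge theory, which is the same input that Kim uses. Diffeomorphisms are understood to preserve the orientation of $X$.

Suppose that $\Sigma\cdot\Sigma=n\ge0$, and blow up $n$ points of $\Sigma$. Diffeomorphic pairs have diffeomorphic blow-ups, so we may assume $n=0$. Put $H=H_2(M)$. There is an exact sequence
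$$0\to H_1(\Sigma)\to H\to H_2(X),$$
whose first map sends a curve to its rim torus. Hence $H$ is free abelian and $r=[T]$ is primitive.

We use the following facts, due to Fintushel and Stern [FS1, FS2]; see also [FSS].

- The relative Seiberg–Witten invariant of $(X,\Sigma)$, taken in the extremal spin$^c$ structure on $\partial M$, is an element $SW\in\mathbb Z[H]$. Up to units and automorphisms of $H$, it is a diffeomorphism invariant of the pair.
- Replacing $\nu T$ by $S^1\times E(K)$, with $\lambda$ glued to $\delta$, multiplies $SW$ by $\Delta_K(r^2)$. Here $\Delta_K$ is the symmetrized Alexander polynomial.

**Proposition 3.** *If $SW\ne0$ and $(X,\Sigma_K(m))$ is diffeomorphic to $(X,\Sigma_J(m))$, then $\Delta_K=\Delta_J$.*

This implies [K1, Theorem 3.4], which asserts that the two polynomials have the same multiset of coefficients. The sharper statement and the argument are Sunukjian's [S].

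*Proof.* The ring $\mathbb Z[H]$ has unique factorization. Call two irreducibles equivalent if they differ by a unit and an automorphism of $H$. By invariance, $SW\cdot\Delta_K(r^2)$ and $SW\cdot\Delta_J(r^2)$ have the same number of irreducible factors in each equivalence class. After cancelling the factors of $SW$, the same holds for $\Delta_K(r^2)$ and $\Delta_J(r^2)$.

Up to units, the factors of these two elements are polynomials in $r$. Each has at least two terms, since $\Delta_K(1)=\Delta_J(1)=1$. An automorphism of $H$ that relates two such factors preserves the line spanned by the differences of their exponents, so it sends $r$ to $r^{\pm1}$. Among these factors, the class of $p(r)$ therefore contains only $p(r)$ and $p(r^{-1})$. These occur equally often in a symmetric polynomial. So the two factorizations agree. ∎

**Corollary 4.** *Let $\Sigma\subset\mathbb{CP}^2$ be a smooth complex curve of degree $d\ge3$, and let $m$ be prime to $d$. Among the pairs $(\mathbb{CP}^2,\Sigma_K(m))$ there are infinitely many that are homeomorphic to $(\mathbb{CP}^2,\Sigma)$ and pairwise nondiffeomorphic.*

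*Proof.* The curve has positive genus and $\pi=\mathbb Z/d$. Its relative invariant is nonzero because it is symplectic [FS1, with Remark 1 of the Addendum]. Let $K_j$ be the connected sum of $j$ square knots. These knots are slice, and their Alexander polynomials $(t-1+t^{-1})^{2j}$ are distinct. Apply Theorem 1 and Proposition 3. ∎
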